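# Super-radiant and Sub-radiant Cavity Scattering Beyond the Debye–Waller Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atomic motion limits the interference of light scattered by an atom array into a standing-wave cavity, so that a nominally dark array emits a background proportional to the atom number $N$. We show theoretically how to remove this background without tighter confinement. We first prove that no shaping of the probe reduces it below order $(k\sigma)^4$ per atom, where $k$ is the wavenumber and $\sigma$ the position spread. An excited-state light shift matched to the cavity mode evades this limit. It brings the Debye–Waller factor arbitrarily close to one at any temperature, and raises the attainable bright-to-dark ratio from order $N$ to $N^2$. These statements follow from two-sided bounds that hold for every $N$ and include quantized motion and cavity back-action. For slow atoms, we also find the least background compatible with a given free-space loss, and show that the scheme approaches it. This optimum is exponentially small in $1/(k\sigma)^2$.

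---

Emitters that radiate into a common mode add their amplitudes. As Dicke showed, $N$ of them can be $N^2$ times as bright as one, or completely dark [1]. Both limits require a definite amplitude from each emitter. Any part that fluctuates independently between emitters escapes the interference and adds in intensity.

In an extended sample, motion supplies such fluctuations, and its zero-point part survives cooling. Its effects on sub-radiance in free-space arrays are under active study [2], and Pauli blocking has been proposed to suppress them for fermions [3].

In cavities, position-controlled interference was first studied with a few atoms or ions [4–6]. Yan *et al.* [7] extended it to tweezer arrays of up to eight atoms. They observed $N^2$ scaling for constructive interference, and for destructive interference a background linear in $N$, set by the Debye–Waller factor. A magic detuning largely removes the fluctuations due to Zeeman structure [7,8], but imperfect localization still limits recent measurements [9]. Sideband cooling has reduced $\sigma$ to 31 nm [10], and cavity cooling has given high-contrast Bragg scattering in a narrow ring cavity [11]. Such cooling reduces $k\sigma$ but leaves a background that is a fixed power of it.

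In this work, we make the scattering amplitude itself nearly independent of position, and we determine what this costs. The closest earlier idea is due to Duan, Kuzmich, and Kimble [12], who made single-photon generation by one atom insensitive to position by giving the drive the spatial mode of the cavity. We also borrow from recoil-free multiphoton excitation [13] and from mode-matched compensation of light shifts [14]. Co-propagating fields in a ring cavity avoid the problem altogether [15]. Here we treat continuous scattering of a transverse probe into a standing wave, whose nodes turn out to set the ultimate limit.

We use the model of Ref. [7]. Each atom couples to the cavity with strength $g_0c$, where $c=\cos kx$. The cavity and atomic half-linewidths are $\kappa$ and $\gamma$, and the probe is weak. The atoms occupy identical harmonic traps in independent thermal or ground states, with Gaussian widths $\sigma_{x,y,z}$. We write $\alpha=k\sigma_x$. Atom $i$ scatters into the cavity with amplitude $s_i\eta$, where $s_i=\pm1$ and $\eta$ depends on its displacement from the trap center.

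Call the atoms *slow* if they move negligibly during the response times of the atom and cavity. For slow atoms and negligible back-action, the resonant cavity photon number found in Ref. [7] is

$$
n_N=\frac{|\langle\eta\rangle|^2}{\kappa^2}\,(S^2+NF),\qquad S=\sum_i s_i,\qquad F=\frac{\operatorname{Var}\eta}{|\langle\eta\rangle|^2}. \tag{1}
$$

The Debye–Waller factor is $D=1/(1+F)$. Bright ($S=N$) and dark ($S=0$) arrays differ in intensity by the ratio $1+N/F$. The standing-wave probe of Ref. [7] gives $\eta\propto\cos kx\cos ky$, and hence $F=\sinh^2\alpha^2$ for $\sigma_y=\sigma_x$.

A better probe cannot change this scaling. If the atomic polarizability is uniform, then $\eta\propto c\,\Omega(\mathbf r)$, where the Rabi frequency obeys $(\nabla^2+k^2)\Omega=0$. For every such probe and every trap position,

$$
F\ \ge\ \frac{8\alpha^4}{4(1+\nu)+13\alpha^2+16\alpha^4},\qquad \nu=\frac{\sigma_x^4}{\sigma_y^4}+\frac{\sigma_x^4}{\sigma_z^4}. \tag{2}
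$$

The proof is in Sec. III of the Supplemental Material. For an elongated tweezer ($\nu\to1$), the bound is $\alpha^4$ to leading order, so the probe of Ref. [7] is already optimal for cold atoms. For hot atoms the bound tends to $1/2$, which the probe $\Omega\propto\cos kx$ attains.

To go further, the polarizability must depend on position. Consider a $J=0\to J'=1$ transition with Cartesian excited states $|x\rangle$, $|y\rangle$, $|z\rangle$. An $x$-polarized transverse probe drives $|x\rangle$ with Rabi frequency $s_i\Omega_0e^{iky}$. The sign $s_i$ comes from the slowly varying probe envelope. The $y$-polarized cavity mode couples to $|y\rangle$, and all traps are centered on its antinodes. Three plane waves from one dressing laser, together with a uniform shift of $|x\rangle$, produce the detuning matrix (Sec. I)

$$
\Delta(\mathbf r)=\Lambda M,\qquad M=\begin{pmatrix}\beta^2&\beta e^{iky}c\\ \beta e^{-iky}c&2c^2+\epsilon^2\end{pmatrix} \tag{3}
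$$

in the basis $\{|x\rangle,|y\rangle\}$. Here $\Lambda$ sets the size of the shifts, and $\beta,\epsilon>0$ are adjustable.

Since $\det M=\beta^2(c^2+\epsilon^2)>0$, the atom is off resonance everywhere. For large $|\Lambda|$, inverting $M$ gives

$$
\eta=\eta_0f,\qquad f=\frac{c^2}{c^2+\epsilon^2},\qquad \eta_0=-\frac{g_0\Omega_0}{2\beta\Lambda}. \tag{4}
$$

The probe phase has cancelled, and the induced dipole grows where the cavity coupling falls. The amplitude is therefore flat except within about $\epsilon/k$ of a node. The same profile is familiar from dark states in standing waves [16].

Define $I=1-\langle f\rangle$. We show in Sec. IV that $I\le\epsilon$ for every $\sigma_x$. Because $f^2\le f$, it follows for $\epsilon<1$ that

$$
F\le\frac{I}{1-I}\le\frac{\epsilon}{1-\epsilon}\qquad\text{at every temperature.} \tag{5}
$$

The suppression survives when the atoms move quickly and act back on the cavity. In Sec. II we solve the weak-probe problem with quantized motion. There are a single-atom operator $\mathcal J$ and constants $\delta$ and $\Gamma,V\ge0$, all independent of $N$, such that at probe–cavity detuning $\Delta_{\rm pc}=N\delta$,

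$$
\frac{S^2|\langle\mathcal J\rangle|^2}{(\kappa+N\Gamma)^2+NV}\ \le\ n_N\ \le\ \frac{S^2|\langle\mathcal J\rangle|^2+N\operatorname{Var}\mathcal J}{\kappa^2}. \tag{6}
$$

These bounds hold for all $N$, $g_0$, $\Lambda$, and trap frequencies. As $|\Lambda|\to\infty$, we have $\mathcal J/\eta_0=f+O(\Lambda^{-1})$ in mean square and $\Gamma,V=O(\Lambda^{-2})$. In that limit,

$$
\frac{S^2}{1+F}\ \le\ \frac{n_N}{n_1}\ \le\ S^2+NF. \tag{7}
$$

Equations (5) and (7) are our main result. As $\epsilon\to0$, a thermal array scatters like an array of point atoms, with $n_N/n_1\to S^2$. Already for $\epsilon=1/(N+1)$, a dark array is no brighter than one atom, and Eq. (6) gives a bright-to-dark ratio of at least $N^2$. Without dressing, Eqs. (1) and (2) restrict that ratio to order $N$.

Flattening $\eta$ has a price, because an atom near a node needs a large dipole. We measure it by the loss factor

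$$
B=g_0^2\langle p_e\rangle/|\langle\eta\rangle|^2,
$$

where $p_e$ is the excited-state population. This is the free-space scattering rate relative to that of an atom pinned at an antinode with the same mean cavity amplitude.

Let a slow atom respond with an arbitrary local dipole $\chi(\mathbf r)$, so that $\eta=g_0c\chi$ and $p_e\ge|\chi|^2$. This covers any probe and any dressing. The Cauchy–Schwarz inequality gives

$$
|\langle c\chi\rangle|^2\le\langle f\rangle\,\langle(c^2+\epsilon^2)|\chi|^2\rangle ,
$$

and therefore

$$
F+\epsilon^2B\ \ge\ \frac{I}{1-I}\qquad\text{for every }\epsilon>0. \tag{8}
$$

Equality holds when $p_e=|\chi|^2$ and $\chi\propto c/(c^2+\epsilon^2)$, which is the Tikhonov-regularized inverse of the mode function. This is the dipole that Eq. (3) induces on $|y\rangle$. The population of $|x\rangle$ adds at most $4/[\beta(1-I)]^2$ to $B$ and leaves $F$ unchanged. As $\beta\to\infty$, the scheme therefore has the least possible background at its value of the loss.

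Section IV gives the whole optimal curve as an explicit series. At any fixed $B>1$ and as $\alpha\to0$,

$$
F_{\min}\sim\frac{\pi}{2\alpha^2(B-1)}\exp\!\left(-\frac{\pi^2}{4\alpha^2}\right). \tag{9}
$$

The power law of Eq. (2) is thus replaced by an exponential, and no local response does better. Table I evaluates the series at the position spread of Ref. [7]. The background falls tenfold at almost unchanged loss. Colder atoms gain more: at fixed $\epsilon$ and small $\alpha$, Eq. (4) gives $F\simeq2\alpha^4\epsilon^4/(1+\epsilon^2)^2$, about 340 times below the undressed value for $\epsilon=0.2$.

**Table I.** Slow atoms with $\sigma_x=\sigma_y=100$ nm, $\sigma_z\ge\sigma_x$, and wavelength $\lambda=780$ nm. The dressed rows assume large $|\Lambda|$ and $\beta$. Finite $\beta$ adds at most $4.7/\beta^2$ to $B$.

| Configuration | $F$ | $B$ | Bright/dark, $N=8$ |
|---|---|---|---|
| Probe of Ref. [7] | 0.48 | 2.33 | 18 |
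| Any probe, no dressing | $\ge0.12$ | – | $\le66$ |
| Dressed, $\epsilon=0.2$ | 0.046 | 2.41 | 170 |
| Dressed, $\epsilon=0.1$ | 0.023 | 3.57 | 340 |
| Dressed, $\epsilon=0.05$ | 0.012 | 5.90 | 690 |

A scalar light shift also beats Eq. (2) for two-level atoms in the unchanged geometry of Ref. [7]. Let $P_m(t)$ be the degree-$m$ Taylor polynomial of $\sqrt{1-t}$. The nonconstant coefficients of the full series are negative and sum to $-1$, so $P_m>0$ on $[0,1]$. Choose

$$
\Delta=\Lambda P_m(\sin^2kx)\,P_m(\sin^2ky).
$$

Then $\eta\propto\cos kx\cos ky/\Delta$ is bounded and still changes sign every half wavelength, so the array spacing selects bright or dark scattering as before. Near an antinode, $\eta$ is constant up to terms of degree $2m+2$ in the displacement. Hence $F=O(\alpha^{4m+4})$ for $\sigma_y=\sigma_x$, with $F\simeq3\alpha^8$ for $m=1$. Equation (6) applies here too. Larger $m$ requires spatial frequencies up to $2mk$ along each axis, and thus shorter dressing wavelengths.

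These results are theoretical, and they hold to leading order in the probe intensity. We have not treated the heating that accumulates during a long exposure, which the steep dipole near a node will increase. The optimality of Eq. (8) is established for slow atoms only, since a narrow cavity can filter part of the remaining background. Finally, Eq. (9) is so small for cooled atoms that the finite shifts and alignment errors estimated below will dominate in practice.

Within these limits, the depth of a dark state no longer has to be set by temperature or zero-point motion. This should help experiments that look for weak signals against a sub-radiant background, such as nonlinear photon emission [5] or collective scattering controlled by Rydberg blockade [9].

---

# Supplemental Material

## I. DRESSING GEOMETRY

Let a laser of wavenumber $k_L\ge k$ couple the $J'=1$ states to a higher $J=0$ level. Bosonic Sr and Yb have this level structure. We take the laser far enough from resonance to neglect the population and decay of the higher level. With $k_z=\sqrt{k_L^2-k^2}$, choose the field

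$$
\mathbf E\propto e^{ik_zz}\left[\tfrac{\beta}{2}\,e^{-iky}\,\hat{\mathbf x}+\cos kx\,\hat{\mathbf y}\right]. \tag{S1}
$$

It consists of three transverse plane waves, with wavevectors $(0,-k,k_z)$ and $(\pm k,0,k_z)$.

The light-shift matrix is proportional to $E_\mu^*E_\nu$. Its contribution to the detuning can therefore be written

$$
\Lambda\begin{pmatrix}\beta^2/2&\beta e^{iky}c\\ \beta e^{-iky}c&2c^2\end{pmatrix}.
$$

Detune the probe by $\Lambda\epsilon^2$ from the bare line. Add $\Lambda(\beta^2/2-\epsilon^2)$ to the $xx$ element with a uniform $x$-polarized beam of another frequency. The sum is Eq. (3). Neither $|z\rangle$ nor the $z$-polarized cavity mode is driven.

For large $|\Lambda|$, the excited-state amplitudes are

$$
\Delta^{-1}\begin{pmatrix}\tfrac12\Omega_0e^{iky}\\0\end{pmatrix}
=\frac{\Omega_0}{2\beta\Lambda}\begin{pmatrix}e^{iky}(1+f)/\beta\\ -c/(c^2+\epsilon^2)\end{pmatrix}. \tag{S2}
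$$

Multiplying the second component by $g_0c$ gives Eq. (4). The first component adds $\langle(1+f)^2\rangle/(\beta\langle f\rangle)^2$ to $B$, which is at most $4/[\beta(1-I)]^2$.

The signs can be set by two $x$-polarized probe waves with wavevectors $(0,k_y,\pm q)$, where $k_y=\sqrt{k^2-q^2}$. Their sum is proportional to $\cos(qz)e^{ik_yy}$. Rows of tweezers in the plane $y=0$, separated by $d=\pi/q$ along $z$, then have opposite signs.

The main text treats this envelope as constant across a trap. Since $0\le f\le1$, the resulting rms error in $\eta/\eta_0$ is at most

$$
\tfrac{\sqrt3}{2}q^2\sigma_z^2+(k-k_y)\sigma_y .
$$

This is below $0.01$ for $d=5\lambda$ and the widths $\sigma_y=\sigma_z=100$ nm at $\lambda=780$ nm. It falls as $d^{-2}$.

If the cavity and dressing standing waves differ by a phase $\phi$, then $|\cos(kx+\phi)-c|\le|\phi|$. The rms error in $\eta/\eta_0$ is then at most $|\phi|\sqrt K$, where

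$$
K=\langle c^2/(c^2+\epsilon^2)^2\rangle .
$$

For the row $\epsilon=0.2$ of Table I, $\sqrt K=1.36$, while the rms fluctuation of $f$ is $0.19$. A displacement of a few nanometers is therefore tolerable.

## II. THEORY OF CAVITY SCATTERING BY MOVING ATOMS

Set $\hbar=1$. Let $H_m$ be the sum of the trap Hamiltonians, taken equal for all internal states, and let $\rho$ be the product motional state, with $[H_m,\rho]=0$. The Hamiltonian is

$$
H=H_m-\Delta_{\rm pc}\hat a^\dagger\hat a-\sum_{i,\mu\nu}\Delta_{\mu\nu}(\mathbf r_i)|\mu\rangle_i\langle\nu|
+\sum_{i,\mu}\Big[\big(s_iv_{i\mu}+u_{i\mu}\hat a\big)|\mu\rangle_i\langle0|+{\rm h.c.}\Big], \tag{S3}
$$

with $v_i=\tfrac12\Omega_0e^{iky_i}\mathbf e_x$ and $u_i=g_0\cos(kx_i)\,\mathbf e_y$. For two-level atoms, $u_i$, $v_i$, and $\Delta$ are scalars. The cavity decays at rate $2\kappa$. As in Ref. [7], the atoms decay independently at rate $2\gamma$.

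To first order in $\Omega_0$, an initial motional eigenstate $|m\rangle$ acquires a one-photon component $A|m\rangle$ and excited-atom components $X_i|m\rangle$. Here $A$ and $X_i$ are operators on the motion. Quantum jumps alter the ground-state density matrix at order $\Omega_0^2$, and so affect $n_N$ only at order $\Omega_0^4$. With $L=[H_m,\cdot\,]$, the stationary amplitudes obey

$$
[\Delta(\mathbf r_i)+i\gamma-L]X_i=s_iv_i+u_iA,\qquad
(\Delta_{\rm pc}+i\kappa-L)A=\sum_iu_i^\dagger X_i. \tag{S4}
$$

Use the inner product $(X,Y)=\operatorname{Tr}\rho X^\dagger Y$, summed over internal components. Then

$$
n_N=\|A\|^2,\qquad \langle X\rangle=(1,X),\qquad \operatorname{Var}X=\|X-\langle X\rangle\|^2 .
$$

The operator $L$ is self-adjoint and $L1=0$. Left multiplication by $\Delta(\mathbf r_i)$ is bounded and self-adjoint. Consequently $R_i=[\Delta(\mathbf r_i)+i\gamma-L]^{-1}$ satisfies

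$$
\|R_i\|\le1/\gamma,\qquad \operatorname{Im}(X,R_iX)=-\gamma\|R_iX\|^2. \tag{S5}
$$

Eliminating $X_i$ gives

$$
TA=\sum_is_i\mathcal J_i,\qquad T=\Delta_{\rm pc}+i\kappa-L-\sum_iu_i^\dagger R_iu_i,\qquad \mathcal J_i=u_i^\dagger R_iv_i. \tag{S6}
$$

The map $R_i$ takes operators on atom $i$ to operators on atom $i$. Thus each $\mathcal J_i$ is a copy of one single-atom operator $\mathcal J$. Because $\rho$ is a product state, the fluctuations $\mathcal J_i-\langle\mathcal J\rangle$ are orthogonal to one another and to $1$.

For the upper bound, Eq. (S5) gives $\operatorname{Im}(A,TA)\ge\kappa\|A\|^2$. Hence

$$
\kappa^2n_N\le\|TA\|^2=S^2|\langle\mathcal J\rangle|^2+N\operatorname{Var}\mathcal J .
$$

For the lower bound, take the inner product of Eq. (S6) with $1$:

$$
|S\langle\mathcal J\rangle|=|(T^\dagger1,A)|\le\|T^\dagger1\|\,\|A\|.
$$

Here $T^\dagger1=\Delta_{\rm pc}-i\kappa-\sum_iQ_i$, and $Q_i=u_i^\dagger R_i^\dagger u_i$ is again a single-atom operator. Write $\langle Q\rangle=\delta+i\Gamma$ and $V=\operatorname{Var}Q$. Equation (S5) gives $\Gamma=\gamma\|Ru\|^2\ge0$, and orthogonality gives

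$$
\|T^\dagger1\|^2=(\Delta_{\rm pc}-N\delta)^2+(\kappa+N\Gamma)^2+NV.
$$

Tuning the cavity to $\Delta_{\rm pc}=N\delta$ proves Eq. (6).

It remains to control large $|\Lambda|$. Put $Z=L-i\gamma$, so that $R=(\Lambda M-Z)^{-1}$. For $\varphi=u$ or $v$, define $\varphi_0=M^{-1}\varphi$ and $\varphi_1=M^{-1}Z\varphi_0$. Applying $\Lambda M-Z$ to both sides verifies the identity

$$
R\varphi=\frac{\varphi_0}{\Lambda}+\frac{\varphi_1+RZ\varphi_1}{\Lambda^2}.
$$

Therefore

$$
\|R\varphi-\Delta^{-1}\varphi\|\le\frac{\|\varphi_1\|+\|Z\varphi_1\|/\gamma}{\Lambda^2}. \tag{S7}
$$

The matrix $M^{-1}$ is smooth and periodic. In a harmonic trap, $\varphi_1$ and $Z\varphi_1$ are thus polynomials of degree at most two in position and momentum, with bounded coefficients. Their norms are finite in any thermal state and do not depend on $\Lambda$. The same estimate holds for $R^\dagger$.

Since $\eta=u^\dagger\Delta^{-1}v$, we obtain $\|\mathcal J-\eta\|=O(\Lambda^{-2})$, while $\eta_0\propto\Lambda^{-1}$. Also $\Gamma=\gamma\|Ru\|^2$ and $V\le g_0^2\|R^\dagger u\|^2$ are $O(\Lambda^{-2})$. Applying Eq. (6) to $N$ atoms and to one atom gives Eq. (7).

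For atoms at rest the error has a simple explicit bound. With $L=0$,

$$
\mathcal J-\eta=-i\gamma\,(\Delta^{-1}u)^\dagger(\Delta+i\gamma)^{-1}v .
$$

Using Eq. (S2), the corresponding expression for $\Delta^{-1}u$, and $|c|/(c^2+\epsilon^2)\le1/(2\epsilon)$, we find

$$
\left|\frac{\mathcal J-\eta}{\eta_0}\right|\le\frac{\gamma}{|\Lambda|}\left(\frac4{\beta^2}+\frac1{4\epsilon^2}\right). \tag{S8}
$$

For $\epsilon=0.2$ and $\beta=4$, the error is about 2% at $|\Lambda|=300\gamma$. The largest shift is about $\beta^2|\Lambda|$, which favors narrow transitions.

## III. LIMIT ON PROBE SHAPING

Let $\varrho(\mathbf r)$ be the Gaussian position density, centered anywhere. Let $\Omega$ be any solution of the Helmholtz equation that grows at most exponentially. This includes each Cartesian component of any superposition of propagating waves. Define

$$
W=\sigma_x^2\,\frac{(\nabla^2+k^2)(\varrho c^3)}{\varrho c}.
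$$

Integration by parts gives $\langle c\,\Omega W\rangle=0$, that is, $\langle\eta W\rangle=0$. The covariance of $\eta$ and $W$ is then $-\langle\eta\rangle\langle W\rangle$, and Cauchy–Schwarz yields

$$
F\ge\langle W\rangle^2/\operatorname{Var}W. \tag{S9}
$$

Write $kx=\theta=\theta_0+\alpha w$, with $w$ a standard normal variable, and put $h=w^2-1$. Differentiation gives

$$
W=(h+Y)\cos^2\theta+3\alpha w\sin2\theta+\alpha^2(2-4\cos2\theta),
$$

where $Y=\sigma_x^2(\partial_y^2+\partial_z^2)\varrho/\varrho$. The variable $Y$ is independent of $w$, with mean zero and variance $2\nu$. Equivalently,

$$
W=2\alpha^2+Y\cos^2\theta+\frac h2+\operatorname{Re}\big[e^{2i\theta}p(w)\big],\qquad p=\frac h2-4\alpha^2-3i\alpha w.
$$

For any polynomial $G$, one has $\langle e^{itw}G(w)\rangle=e^{-t^2/2}\langle G(w+it)\rangle$. The shifted polynomials we need are

$$
p(w+2i\alpha)=\tfrac h2-i\alpha w,\qquad p(w+4i\alpha)=\tfrac h2+i\alpha w,\qquad h(w+2i\alpha)=h+4i\alpha w-4\alpha^2 .
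$$

The first shows that $\langle W\rangle=2\alpha^2$. Using $\langle h^2\rangle=2$ and $\langle|p|^2\rangle=\tfrac12+9\alpha^2+16\alpha^4$, we then obtain

$$
\begin{aligned}
\operatorname{Var}W={}&2\nu\langle\cos^4\theta\rangle+\tfrac34+\tfrac92\alpha^2+8\alpha^4\\
&+(1+4\alpha^2)e^{-2\alpha^2}\cos2\theta_0+\big(\tfrac14-\tfrac12\alpha^2\big)e^{-8\alpha^2}\cos4\theta_0 .
\end{aligned} \tag{S10}
$$

The last two terms are at most $1+2\alpha^2$ and $\tfrac14$, respectively. Thus

$$
\operatorname{Var}W\le2(1+\nu)+\tfrac{13}2\alpha^2+8\alpha^4 ,
$$

and Eq. (S9) becomes Eq. (2). The probe $\Omega\propto\cos kx$ has $F=\tfrac12(1-e^{-2\alpha^2})^2$ at an antinode, so the bound is sharp as $\alpha\to\infty$.

Fast motion does not remove this obstruction. For large uniform detuning and $\Delta_{\rm pc}=0$, Eq. (S6) gives a dark-array photon number $N\|(i\kappa-L)^{-1}(\eta-\langle\eta\rangle)\|^2$. The effective background is therefore

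$$
F_\kappa=\frac{\kappa^2\|(i\kappa-L)^{-1}(\eta-\langle\eta\rangle)\|^2}{|\langle\eta\rangle|^2}.
$$

Insert $(i\kappa-L)(i\kappa-L)^{-1}$ into the covariance before applying Cauchy–Schwarz. This gives

$$
F_\kappa\ge\frac{4\alpha^4}{\operatorname{Var}W+\|LW\|^2/\kappa^2},
$$

which is again positive and independent of the probe.

## IV. OPTIMAL RESPONSE AT FIXED LOSS

Put $\epsilon=\sinh\xi$. The Poisson-kernel expansion reads

$$
\frac{\epsilon^2}{\cos^2\theta+\epsilon^2}=\tanh\xi\sum_{m\in\mathbb Z}(-1)^me^{-2|m|\xi+2im\theta}.
$$

Averaging over a Gaussian centered on an antinode gives

$$
I=\tanh\xi\,\Big[1+2\sum_{m\ge1}(-1)^me^{-2m\xi-2m^2\alpha^2}\Big]. \tag{S11}
$$

The series alternates with decreasing terms, so $I\le\tanh\xi\le\epsilon$. This completes the proof of Eq. (5).

Differentiating under the average gives $K=dI/d(\epsilon^2)$ and $\langle(1-f)^2\rangle=I-\epsilon^2K$. The response that saturates Eq. (8) therefore has

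$$
F_\epsilon=\frac{I-I^2-\epsilon^2K}{(1-I)^2},\qquad B_\epsilon=\frac{K}{(1-I)^2}. \tag{S12}
$$

By Eq. (8), any response with $B\le B_\epsilon$ has $F\ge F_\epsilon$.

As $\epsilon$ decreases from $\infty$ to $0$, $B_\epsilon$ runs continuously from $1/\langle c^2\rangle$ to $\infty$. No response has $B<1/\langle c^2\rangle$, by Cauchy–Schwarz. Equation (S12) is thus the complete optimal curve.

Table I uses $\alpha^2=0.649$, for which three terms of the sum in Eq. (S11) suffice. Its first row uses $F=\sinh^2\alpha^2$ and $B=(1+e^{2\alpha^2})/2$.

To prove Eq. (9), let $\alpha\to0$. For $0\le\epsilon\le1$, termwise differentiation of Eq. (S11) gives

$$
|d^3I/d\epsilon^3|=O\Big(1+\sum_{m\ge1} m^3e^{-2m^2\alpha^2}\Big)=O(\alpha^{-4}).
$$

Hence

$$
I=\vartheta\epsilon+b\epsilon^2+O(\epsilon^3\alpha^{-4}),\qquad K=\frac{\vartheta}{2\epsilon}+b+O(\epsilon\alpha^{-4}), \tag{S13}
$$

where

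$$
\vartheta=\sum_{m\in\mathbb Z}(-1)^me^{-2m^2\alpha^2},\qquad b=-4\sum_{m\ge0}(-1)^m\psi(m),\qquad \psi(t)=te^{-2\alpha^2t^2}.
$$

Poisson summation gives $\vartheta\sim(\sqrt{2\pi}/\alpha)\,e^{-\pi^2/8\alpha^2}$.

To evaluate $b$, let $\mathsf D$ denote the forward difference. Three summations by parts give

$$
\sum_{m\ge0}(-1)^m\psi(m)=\frac{\psi(0)}2-\frac{\mathsf D\psi(0)}4+\frac{\mathsf D^2\psi(0)}8-\frac18\sum_{m\ge0}(-1)^m\mathsf D^3\psi(m).
$$

The last sum is bounded by $\int_0^\infty|\psi'''|\,dt=O(\alpha)$. Since $\psi(0)=0$, $\mathsf D\psi(0)\to1$, and $\mathsf D^2\psi(0)\to0$, we conclude that $b\to1$.

Now fix $B>1$ and choose $\epsilon=\vartheta/[2(B-1)]$. This is exponentially small, so the remainders in Eq. (S13) are negligible. Equation (8) gives

$$
F\ge I-\epsilon^2B=\frac{\vartheta^2}{4(B-1)}\,[1+o(1)].
$$

Conversely, fix $1<B'<B$ and choose $\epsilon=\vartheta/[2(B'-1)]$. Equations (S12) and (S13) give $B_\epsilon\to B'<B$ and

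$$
F_\epsilon\sim\frac{\vartheta\epsilon}{2}=\frac{\vartheta^2}{4(B'-1)} .
$$

Letting $B'\to B$ shows that $F_{\min}\sim\vartheta^2/[4(B-1)]$, which is Eq. (9).
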